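\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Reals{{\mathbb R}}
\newcommand\Ints{{\mathbb Z}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Sc{{\mathcal S}}
\newcommand\eps{\epsilon}
\newcommand\tdet{{\textstyle\det}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The universal determinant and its kernel]{The universal determinant on an operator bimodule and its kernel}
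\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L52, 46L10, 47B47}
\keywords{Determinant, multiplicative commutator, II$_1$-factor, operator bimodule, algebraic $K_1$}

\begin{abstract}
Let $\Ec$ be a bimodule of operators affiliated to a II$_1$-factor $\Mcal$, and let $\Ec_{\log}$ be the algebra of affiliated operators $A$ with $\log_+|A|\in\Ec$. We show that $A\mapsto\log|A|$ induces an isomorphism from the abelianized invertible group of $\Ec_{\log}$ onto the self-adjoint part of $\Ec/[\Ec,\Mcal]$, and that every nonscalar operator of trivial determinant is a single multiplicative commutator. For scalars this can fail, and we determine exactly when it does. In particular, every invertible element of $\Mcal$ of Fuglede--Kadison determinant one is a single commutator, as is every invertible affiliated operator. Finally, we classify the multiplicative maps from all of $\Ec_{\log}$ to an abelian group with zero adjoined.
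\end{abstract}

\maketitle

\section{Introduction}

Let $\Mcal$ be a II$_1$-factor with tracial state $\tau$; its predual need not be separable. On the invertible group of $\Mcal$, the Fuglede--Kadison determinant~\cite{FK52} is the homomorphism
\[
\Delta_\tau(A)=\exp(\tau(\log|A|)),
\]
and Fack and de la Harpe~\cite[Proposition~2.5]{FH80} proved that its kernel is the commutator subgroup. Dykema, Sukochev and Zanin~\cite{DSZ} obtained a multiplicative determinant from each positive trace on a bimodule of affiliated operators. Here we find the universal determinant in their setting, and we decide exactly which operators are single multiplicative commutators.

Write $\Sc(\Mcal,\tau)$ for the $*$-algebra of operators affiliated to $\Mcal$, and
\[
\mu(t,A)=\inf\{s\ge0\mid\tau(1_{(s,\infty)}(|A|))\le t\}
\]
for the generalized singular numbers. A \emph{Calkin function space} is a linear space $E$ of measurable functions on $(0,1)$ that contains, along with $g$, every $f$ with $f^*\le g^*$. Here $f^*$ is the decreasing rearrangement of $|f|$. We always assume $E\ne\{0\}$. Put
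\[
\Ec=\{A\in\Sc(\Mcal,\tau)\mid\mu(A)\in E\},\qquad
\Ec_{\log}=\{A\in\Sc(\Mcal,\tau)\mid\log_+|A|\in\Ec\}.
\]
Every nonzero $\Mcal$-bimodule in $\Sc(\Mcal,\tau)$ is such an $\Ec$. A \emph{trace} on $\Ec$ is a linear functional invariant under unitary conjugation. Equivalently, it vanishes on the span $[\Ec,\Mcal]$ of the operators $TS-ST$ with $T\in\Ec$, $S\in\Mcal$.

The main theorem of~\cite{DSZ} says that $\Ec_{\log}$ is a $*$-algebra and that, for each positive trace $\varphi$, the map $\tdet_\varphi$ is multiplicative on it. This map equals $\exp(\varphi(\log|A|))$ on the invertible group $G_E$ of $\Ec_{\log}$, and is zero elsewhere. The case $E=L_1$, $\varphi=\tau$ is due to Haagerup and Schultz~\cite{HS07}. It is also shown in~\cite{DSZ} that a nonzero order-preserving multiplicative map $\Ec_{\log}\to[0,\infty)$ agrees with some $\tdet_\varphi$ on $G_E$, though possibly not on all of $\Ec_{\log}$.

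\begin{defi}
Let $\Ec_h$ be the self-adjoint part of $\Ec$, and let $Q_E=\Ec_h/(\Ec_h\cap[\Ec,\Mcal])$. The \emph{universal determinant} is the map
\[
\Det_E:G_E\to Q_E,\qquad \Det_E(A)=\text{the class of }\log|A|.
\]
\end{defi}

The group $Q_E$ is written additively. From now on, a \emph{commutator} is a group commutator $(X,Y)=XYX^{-1}Y^{-1}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Mcal$ be any II$_1$-factor and $E$ any Calkin function space.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=28pt]
\item $\Det_E$ is a homomorphism of $G_E$ onto $Q_E$, and its kernel is the commutator subgroup of $G_E$.
\item Every nonscalar $A\in G_E$ with $\Det_E(A)=0$ is a single commutator. More precisely, for every sufficiently large $n$ there are $X,Y\in G_E$ with $A=(X,Y)$ and $X^{2n}=1$.
\item $\Det_E$ induces an isomorphism $K_1(\Ec_{\log})\cong Q_E$, where $K_1$ is algebraic $K$-theory.
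\end{enumerate}
\end{thm}

One would expect every element of the kernel to be a commutator, scalar or not. This turns out to be false, and the next theorem gives the exact condition.

\begin{thm}\label{thm:scalar}
Let $\zeta\in\Cpx\setminus\{0\}$. If $|\zeta|=1$, then $\zeta1$ is a commutator in $G_E$. If $|\zeta|\ne1$, then $\Det_E(\zeta1)=0$ if and only if $E$ contains the function $1/t$, while $\zeta1$ is a commutator in $G_E$ if and only if
\begin{equation}\label{eq:star}
\liminf_{t\to0^+}\;t\int_t^1f^*(s)\,ds>0\qquad\text{for some }f\in E.
\end{equation}
\end{thm}

The \emph{commutator width} of a group is the least $k$ such that each element of its commutator subgroup is a product of $k$ commutators.

\begin{cor}\label{cor:width}
The commutator width of $G_E$ is two if $1/t\in E$ and~\eqref{eq:star} fails, and is one otherwise. In particular:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=28pt]
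\item an invertible $A\in\Mcal$ is a commutator of invertible elements of $\Mcal$ if and only if $\Delta_\tau(A)=1$;
\item every invertible element of $\Sc(\Mcal,\tau)$ is a commutator;
\item for $E=L_p$, $0<p\le\infty$, the width is two exactly when $\frac12\le p<1$.
\end{enumerate}
\end{cor}

The closest earlier results known to us concern the two extreme cases. For (a), the theorem of Fack and de la Harpe gives a finite product of commutators. Wang, Wang and Zhang~\cite{WWZ} recently proved that every unitary of $\Mcal$ is a commutator of two unitaries; we allow general invertible operators, but do not obtain unitary factors. For (b), Bernard and Schneider~\cite[Theorem~10.10]{BS} obtained seven commutators, in any non-discrete irreducible continuous ring. The additive analogues of (a) and (b) are due to Wen, Fang and Yao~\cite{WFY} and to Thom and Wang~\cite{TW}, respectively. Theorem~\ref{thm:scalar} may be compared with Nayak's logarithmic obstruction~\cite{Na20} to the Heisenberg relation.

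Theorem~\ref{thm:main} also lets us describe all determinants on the whole algebra $\Ec_{\log}$, with no positivity or order assumption. Let $\Gamma$ be an abelian group, written multiplicatively. Given a Calkin function space $F\supseteq E$ and a homomorphism $\theta:Q_F\to\Gamma$, define $m_{F,\theta}:\Ec_{\log}\to\Gamma\cup\{0\}$ by
\[
m_{F,\theta}(A)=\begin{cases}\theta(\Det_F(A)),&A\in G_F,\\0,&A\notin G_F.\end{cases}
\]

\begin{thm}\label{thm:all}
The assignment $(F,\theta)\mapsto m_{F,\theta}$ is a bijection onto the set of nonconstant multiplicative maps $\Ec_{\log}\to\Gamma\cup\{0\}$.
\end{thm}

\begin{remark}
Taking $F=E$ and $\theta=\exp\circ\,\varphi$ shows that $\tdet_\varphi$ is multiplicative for every trace $\varphi$. This much, like the homomorphism property of $\Det_E$, is implicit in the estimates of~\cite{DSZ}, which we use. What is new is the description of the kernel and its consequences. Positive traces do not suffice to detect the kernel, even for $E=L_1$; see Example~\ref{ex:L1}.
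\end{remark}

The proof of Theorem~\ref{thm:main} has two steps. First we write each element of the kernel as a product of $19$ commutators of a special kind. This adapts the halving method of Broise~\cite{Br67} and of Fack and de la Harpe~\cite{FH80}, and uses the criterion of Dykema and Kalton~\cite{DK05}. Then we merge these commutators into one, by a Gauss decomposition with prescribed diagonal. The model for this step is Sourour's theorem~\cite{So86} on matrices over a field. Related decompositions are known over rings of stable rank one~\cite{VW90}, division rings~\cite{EG19} and local rings~\cite{BNN}; we prove the version that we need.

The next three sections contain the proofs of Theorems~\ref{thm:main}, \ref{thm:scalar} and~\ref{thm:all}.

\section{Proof of Theorem~\ref{thm:main}}

We first fix notation and recall some standard facts.
\begin{enumerate}[label=$\bullet$,leftmargin=20pt]
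\item The space $E$ contains $L_\infty$ and is stable under $f\mapsto f(\,\cdot\,/2)$. We drop the subscript from $G_E$, $Q_E$ and $\Det_E$. The corresponding objects over another II$_1$-factor $\Nc$, with its normalized trace, are written $\Ec(\Nc)$, $G(\Nc)$, and so on.
\item Every $A\in\Sc(\Mcal,\tau)$ equals $u|A|$ for a unitary $u\in\Mcal$, and one-sided inverses in $\Sc(\Mcal,\tau)$ are two-sided. The elements of $G$ are the operators $ue^T$ with $u$ unitary and $T\in\Ec_h$.
\item For self-adjoint $T$, let $\lambda(t,T)=\inf\{s\in\Reals\mid\tau(1_{(s,\infty)}(T))\le t\}$. Then
\begin{equation}\label{eq:lambdamu}
|\lambda(s,T)|\le\mu(t,T)\qquad(t<s<1-t).
\end{equation}
There is a normal trace-preserving embedding $\pi:L_\infty(0,1)\to\Mcal$ whose extension to measurable functions satisfies $T=\pi(\lambda(T))$.
\item As in~\cite{DSZ}, put $(\Psi f)(t)=\frac1t\int_t^{1-t}f(s)\,ds$ for $t<\frac12$, and $(\Psi f)(t)=0$ for $t\ge\frac12$. Note that $\Psi\lambda(-T)=-\Psi\lambda(T)$.
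\item If $\Mcal=M_n(\Nc)$, then $\Ec=M_n(\Ec(\Nc))$ and $\Ec_{\log}=M_n(\Ec_{\log}(\Nc))$, by the stability of $E$ under dilation. Moreover,
\begin{equation}\label{eq:morita}
T\mapsto\diag(T,0,\ldots,0)\quad\text{induces an isomorphism}\quad Q(\Nc)\to Q(\Mcal).
\end{equation}
Indeed, the sum of the diagonal entries maps $[\Ec,\Mcal]$ into $[\Ec(\Nc),\Nc]$, and it induces the inverse map.
\item For an invertible $A\in\Mcal$, put $\kappa(A)=\|A\|\,\|A^{-1}\|$.
\end{enumerate}

We use the following known results. Part (a) is \cite[Theorem~4.6]{DK05} as reformulated in \cite[Theorem~2.7]{DSZ}. Part (b) is \cite[Lemma~2.6]{DSZ}, and part (c) is immediate from \cite[Lemma~2.1]{DSZ}.

\begin{thm}\label{thm:known}
Let $S,T\in\Ec_h$. Then
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=28pt]
\item $T\in[\Ec,\Mcal]$ if and only if $\Psi\lambda(T)\in E$;
\item $\Psi\big(\lambda(T+S)-\lambda(T)-\lambda(S)\big)\in E$;
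\item $\Psi\big(\lambda(\log|e^Te^S|)-\lambda(T)-\lambda(S)\big)\in E$.
\end{enumerate}
\end{thm}

These results, and the fact that $\Ec_{\log}$ is a $*$-algebra, are stated in those papers for factors with separable predual. They hold in general, because any finitely many elements of $\Sc(\Mcal,\tau)$ are affiliated to a II$_1$-subfactor with separable predual.

\begin{lemma}\label{lem:hom}
$\Det:G\to Q$ is a surjective homomorphism.
\end{lemma}
\begin{proof}
Since $\Det(e^T)$ is the class of $T$, the map is onto. Unitary conjugation acts trivially on $Q$, so $\Det(uAv)=\Det(A)$ for unitaries $u,v$. It therefore suffices to consider a product $e^Te^S$ with $S,T\in\Ec_h$. By (c) and two applications of (b), we have $\Psi\lambda(\log|e^Te^S|-T-S)\in E$. Now apply (a).
\end{proof}

Call a commutator $(s,Y)$ a \emph{flip} if $s\in\Mcal$ is a self-adjoint unitary and $Y\in G$. It has \emph{size at most} $c$ if $Y$ can be chosen with $\|Y\|,\|Y^{-1}\|\le c$. The identity is a flip, and unitary conjugation preserves flips and their sizes. A direct sum of flips $(s_k,Y_k)$ in orthogonal corners is a flip, provided $\bigoplus_kY_k\in G$. The basic example is as follows. Let $v$ be a partial isometry with orthogonal initial and final projections $p$ and $q$, and let $b=pbp$ satisfy $b+1-p\in G$. Then
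\begin{equation}\label{eq:flip}
b^{-1}+vbv^*+(1-p-q)=\big(v+v^*+1-p-q,\;b+1-p\big),
\end{equation}
where $b^{-1}$ is taken in the corner.

\begin{lemma}\label{lem:pair}
Let $A\in\Mcal$ be positive and invertible, and let $\eps>0$. There is an identification $\Mcal=M_2(\Nc)$ under which $A=\diag(a,b)$ and $\kappa(ba)\le e^\eps\kappa(A)$.
\end{lemma}
\begin{proof}
Write $\log A=\pi(h)$ with $h=\lambda(\log A)$. The function $h$ is nonincreasing, and its oscillation is $\log\kappa(A)$. Choose $0=t_0<\cdots<t_m=\frac12$ so that $h$ oscillates by at most $\eps/4$ on each of the intervals $(t_{j-1},t_j)$ and $(1-t_j,1-t_{j-1})$. Let $p_j$ and $q_j$ be the corresponding projections, and let $\alpha_j$ and $\beta_j$ be the values of $h$ at the respective midpoints. Take partial isometries $v_j$ from $p_j$ to $q_j$, and put $v=\sum v_j$ and $p=\sum p_j$.

In the matrix units given by $v$, we have $A=\diag(a,b)$ with $a=Ap$ and $b=v^*Av$. Both commute with each $p_j$, and
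\[
\|(ba)^{\pm1}p_j\|\le\exp\big(\pm(\alpha_j+\beta_j)+\eps/2\big).
\]
Hence $\log\kappa(ba)\le\eps+\max_{i,j}\big((\alpha_i-\alpha_j)+(\beta_i-\beta_j)\big)$. The sequence $(\alpha_j)$ is nonincreasing and $(\beta_j)$ is nondecreasing. So one of the two differences is nonpositive, and the other is at most $\log\kappa(A)$.
\end{proof}

\begin{lemma}\label{lem:bounded}
\textup{(a)} Every unitary $A\in\Mcal$ is a product of five flips of size at most $1$.

\textup{(b)} Every positive invertible $A\in\Mcal$ with $\Delta_\tau(A)=1$ is a product of ten flips of size at most $2\kappa(A)$.
\end{lemma}
\begin{proof}
We treat the two cases together. Call an invertible element $B$ of a II$_1$-factor \emph{eligible} if, in case (a), it is unitary, and in case (b), it is positive with Fuglede--Kadison determinant $1$ and $\kappa(B)<2\kappa(A)$. An eligible $B$ can be written as
\begin{equation}\label{eq:halve}
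B=\diag(a,b),\qquad ba=uB',
\end{equation}
with $B'$ eligible and $u$ unitary, and with $u=1$ in case (a). In case (a), use any projection of trace $\frac12$ commuting with $B$. In case (b), use Lemma~\ref{lem:pair} with small $\eps$ and put $B'=|ba|$; its determinant is the square of that of $B$, by~\cite{FK52}. Since $B$ has determinant $1$, we have $\|B^{\pm1}\|\ge1$. Thus the norms of $a^{\pm1}$ and $b^{\pm1}$ are at most $\kappa(B)$.

Apply~\eqref{eq:halve} to $A$, and put $p_1=\diag(1,0)$ and $A_1=B'$. Then
\begin{equation}\label{eq:first}
A=\diag(b^{-1},b)\,\diag(u,1)\,\diag(A_1,1).
\end{equation}
Complete $p_1$ to a sequence of orthogonal projections with $\tau(p_k)=2^{-k}$. Given an eligible $A_k\in p_k\Mcal p_k$, apply~\eqref{eq:halve} to it. Extend the resulting matrix units to a $3\times3$ system in the corner $p_k+p_{k+1}$, with $p_{k+1}$ in the third place. Let $A_{k+1}$ be $B'$, placed in $p_{k+1}\Mcal p_{k+1}$. Then
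\begin{equation}\label{eq:step}
A_k\oplus A_{k+1}^{-1}=\diag(a,1,a^{-1})\,\diag(1,b,b^{-1})\,\diag(1,1,u).
\end{equation}
Finally,
\[
\diag(A_1,1)=\Big(\bigoplus_{k\text{ odd}}(A_k\oplus A_{k+1}^{-1})\Big)\Big(p_1\oplus\bigoplus_{k\text{ even}}(A_k\oplus A_{k+1}^{-1})\Big).
\]
By~\eqref{eq:flip} and~\eqref{eq:step}, each of the two factors on the right is a product of two flips of the required size and a unitary. Insert this in~\eqref{eq:first} and move the unitaries to the right by conjugation. This writes $A$ as a product of five flips and one unitary. In case (a) that unitary is $1$, and in case (b) we apply (a) to it.
\end{proof}

\begin{prop}\label{prop:19}
Every $A\in G$ with $\Det(A)=0$ is a product of $19$ flips.
\end{prop}
\begin{proof}
Write $A=ue^T$. The unitary $u$ accounts for five flips. Put $h=\lambda(T)$, so that $T=\pi(h)$ and, by Theorem~\ref{thm:known}(a), $\Psi h\in E$. For $k\ge1$, let
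\[
I_k=(2^{-k-1},2^{-k})\cup(1-2^{-k},1-2^{-k-1}),\qquad p_k=\pi(1_{I_k}),
\]
\[
m_k=\mu(2^{-k-1},T),\qquad t_k=2^k\int_{I_k}h(s)\,ds,\qquad c_k=2^k\int_{2^{-k-1}}^{1-2^{-k-1}}h(s)\,ds.
\]
Then $\tau(p_k)=2^{-k}$ and $\sum p_k=1$. Also $t_k=c_k-2c_{k-1}$, where $c_0=0$. By~\eqref{eq:lambdamu}, $|h|\le m_k$ on $I_k$, and hence $|c_k|\le|\Psi h(t)|+m_k$ for $2^{-k-1}\le t<2^{-k}$. Thus, for $2^{-k}\le t<2^{-k+1}$,
\[
m_k\le\mu(t/4,T),\qquad|c_k|\le|\Psi h(t/2)|+\mu(t/4,T).
\]
It follows that
\begin{equation}\label{eq:inE}
\sum_km_kp_k\in\Ec,\qquad\sum_k|c_k|p_k\in\Ec.
\end{equation}

Write $T=T'+T''$, with $T''=\sum t_kp_k$. These summands commute. In the factor $p_k\Mcal p_k$, the operator $e^{T'}p_k$ has Fuglede--Kadison determinant $1$, and $\kappa(e^{T'}p_k)\le e^{2m_k}$. By Lemma~\ref{lem:bounded}, it is a product of ten flips $(s_{k,l},Y_{k,l})$ with $\|Y_{k,l}^{\pm1}\|\le2e^{2m_k}$. By~\eqref{eq:inE}, each $\bigoplus_kY_{k,l}$ lies in $G$. So $e^{T'}$ is a product of ten flips.

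Split $p_k=p_k'+p_k''$ into projections of equal trace in the range of $\pi$. Then
\[
T''=\sum_kc_k(p_k-2p_{k+1})=\sum_kc_k(p_k'-p_{k+1})+\sum_kc_k(p_k''-p_{k+1}).
\]
Separating odd and even $k$ gives four commuting summands. Since $p_k'$, $p_k''$ and $p_{k+1}$ are equivalent, the exponential of each summand has the form~\eqref{eq:flip}. For instance, the first has $b=\sum_{k\text{ odd}}e^{-c_k}p_k'$. By~\eqref{eq:inE}, these four exponentials are flips.
\end{proof}

We now turn to the second step. In the next four statements, $R=\Ec_{\log}(\Nc)$ for a II$_1$-factor $\Nc$. The first of them expresses that $R$ has stable rank one.

\begin{lemma}\label{lem:sr}
Suppose $a_1,\ldots,a_k\in R$, $k\ge2$, and $\sum y_ja_j=1$ for some $y_j\in R$. Then $a_1-\sum_{j\ge2}x_ja_j$ is invertible in $R$ for some $x_2,\ldots,x_k\in R$.
\end{lemma}
\begin{proof}
Put $a=a_1$ and $b=\sum_{j\ge2}y_ja_j$, so that $y_1a+b=1$. Write $a=u|a|$ and $b=v|b|$ with $u,v$ unitary. Then $a+uv^*b=uh$, where $h=|a|+|b|$, so it suffices to invert $h$ in $R$. The kernel projection of $h$ is annihilated by $a$ and $b$, hence is zero. The operators $w_1=|a|^{1/2}h^{-1/2}$ and $w_2=|b|^{1/2}h^{-1/2}$ are contractions, because $w_1^*w_1+w_2^*w_2=1$. Therefore
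\[
h^{-1/2}=(y_1a+b)h^{-1/2}=y_1u|a|^{1/2}w_1+v|b|^{1/2}w_2\in R.\qedhere
\]
\end{proof}

Call $A\in\GL_n(R)$ \emph{admissible} if $n=1$, or if one of the entries $A_{12}$, $A_{21}$ is invertible. Write $J(w)=\diag(w,1,\ldots,1)$, in any size. For $B\in\GL_n(R)$, $d\in\GL_1(R)$ and $S\in\GL_{n-1}(R)$, write $B\rightsquigarrow d\oplus S$ if $B$ is similar in $\GL_n(R)$ to a matrix of the form
\[
\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}d&0\\0&S\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix}.
\]
This relation persists when any of $B$, $d$, $S$ is replaced by a similar element. It also persists when all three are replaced by their adjoints.

\begin{lemma}\label{lem:step}
Let $n\ge2$ and let $A\in\GL_n(R)$ be admissible. There is an admissible $S\in\GL_{n-1}(R)$ such that
\[
J(w)^{-1}A\rightsquigarrow d\oplus J(wd)^{-1}S\qquad\text{for all }d,w\in\GL_1(R).
\]
\end{lemma}
\begin{proof}
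Suppose first that $A_{21}$ is invertible. We shall find an admissible $S$ such that
\begin{equation}\label{eq:right}
AJ(w)^{-1}\rightsquigarrow d\oplus J(dw)^{-1}S\qquad\text{for all }d,w\in\GL_1(R).
\end{equation}
Conjugating by a matrix $\diag(1,P)$, which commutes with $J(w)$, we may assume that the first column of $A$ is $\binom ac$, where $c=(1,0,\ldots,0)^t\in R^{n-1}$. For a row $x$ of length $n-1$, put $V(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. If $x^0=(1-a,0,\ldots,0)$, then $V(x^0)A$ has first column $\binom1c$. So
\[
V(x^0)A=\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&0\\0&S_0\end{pmatrix}V(r)
\]
for some row $r$ and some $S_0\in\GL_{n-1}(R)$.

If $n=2$, let $S=S_0$. If $n\ge3$, apply Lemma~\ref{lem:sr} to the second column of $S_0$ to obtain $x_2,\ldots,x_{n-1}$. Let $S$ be the result of subtracting from the first row of $S_0$ its $j$th row multiplied on the left by $x_j$, for each $j\ge2$. Then $S_{12}$ is invertible. In both cases $S$ is admissible, and it does not depend on $d$ or $w$.

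Put $h=dw$ and $x=(h-1,x_2,\ldots,x_{n-1})$. Then
\[
V(x)\begin{pmatrix}1&0\\c&1\end{pmatrix}=\begin{pmatrix}h&x\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\ch^{-1}&1\end{pmatrix}\begin{pmatrix}h&0\\0&1-ch^{-1}x\end{pmatrix}V(h^{-1}x).
\]
The first row of $1-ch^{-1}x$ is $h^{-1}(1,-x_2,\ldots,-x_{n-1})$, and its other rows are those of the identity. Hence $(1-ch^{-1}x)S_0=J(h)^{-1}S$. Invertible block diagonal matrices normalize the group of all $V(\cdot)$, so for some row $r'$,
\[
V(x+x^0)\,AJ(w)^{-1}\,V(x+x^0)^{-1}=\begin{pmatrix}1&0\\ch^{-1}&1\end{pmatrix}\begin{pmatrix}hw^{-1}&0\\0&J(h)^{-1}S\end{pmatrix}V(r').
\]
This proves~\eqref{eq:right}. Using it with $wdw^{-1}$ in place of $d$ gives the assertion, since $J(w)^{-1}A$ is similar to $AJ(w)^{-1}$.

If instead $A_{12}$ is invertible, apply~\eqref{eq:right} to $A^*$, $d^*$ and $w^*$, and take adjoints. This gives $J(w)^{-1}A\rightsquigarrow d\oplus S^*J(wd)^{-1}$. The matrix $S^*$ is admissible, and $S^*J(wd)^{-1}$ is similar to $J(wd)^{-1}S^*$.
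\end{proof}

Below, $L$ and $U$ denote lower and upper triangular matrices over $R$ whose diagonal entries all equal $1$.

\begin{prop}\label{prop:gauss}
Let $A\in\GL_n(R)$ be admissible. There is $g\in\GL_1(R)$ such that, for every factorization $g=d_1\cdots d_n$ in $\GL_1(R)$, the matrix $A$ is similar to some $L\diag(d_1,\ldots,d_n)U$.
\end{prop}
\begin{proof}
Starting from $A_0=A$, repeated use of Lemma~\ref{lem:step} gives admissible matrices $A_k\in\GL_{n-k}(R)$ for $0\le k<n$. Put $g=A_{n-1}$. Given $g=d_1\cdots d_n$, let $w_k=d_1\cdots d_k$ and $w_0=1$. Then
\[
J(w_k)^{-1}A_k\rightsquigarrow d_{k+1}\oplus J(w_{k+1})^{-1}A_{k+1}\qquad(0\le k\le n-2),
\]
and $w_{n-1}^{-1}A_{n-1}=d_n$. By downward induction on $k$, the matrix $J(w_k)^{-1}A_k$ is similar to some $L\diag(d_{k+1},\ldots,d_n)U$. Take $k=0$.
\end{proof}

\begin{lemma}\label{lem:merge}
If $d_1,\ldots,d_n\in\GL_1(R)$ are flips, then $L\diag(d_1,\ldots,d_n)U=(X,Y)$ for some $X,Y\in\GL_n(R)$ with $X^{2n}=1$.
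\end{lemma}
\begin{proof}
We first show that a triangular matrix is similar to its diagonal part whenever the squares of its diagonal entries $b_j$ are distinct scalars. For $i\ne j$, the map $z\mapsto b_iz-zb_j$ is a bijection of $R$. Indeed, composing it with $z\mapsto b_iz+zb_j$, in either order, gives multiplication by the nonzero scalar $b_i^2-b_j^2$. Let $(i,j)$ be an off-diagonal position on the relevant side. Conjugation by $1+ze_{ij}$ adds $zb_j-b_iz$ to that entry, and otherwise changes only entries farther from the diagonal. So the off-diagonal entries can be removed in order of their distance from the diagonal.

Now let $d_j=(s_j,y_j)$ and $\omega=e^{\pi i/n}$. Put
\[
B=\diag(\omega s_1,\omega^2s_2,\ldots,\omega^ns_n),\qquad Z=\diag(y_1,\ldots,y_n),\qquad C=ZB^{-1}Z^{-1}.
\]
Then $L\diag(d_1,\ldots,d_n)U=(LB)(CU)$. The squares of the diagonal entries of $LB$ and of $CU$ are $\omega^{2j}$ and $\omega^{-2j}$, respectively. Thus $X=LB$ is similar to $B$, and $CU$ is similar to $C$, hence to $X^{-1}$. That is, $CU=YX^{-1}Y^{-1}$ for some $Y$. Finally, $X^{2n}=1$ because $B^{2n}=1$.
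\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:hom} and Proposition~\ref{prop:19}.

For (ii), there is a projection $p$ with $B=(1-p)Ap\ne0$. Otherwise $A$ would commute with all projections and would be scalar. Let $B=v|B|$ be the polar decomposition, with $v$ a partial isometry. Choose $\eps>0$ so that $q=1_{[\eps,1/\eps]}(|B|)\ne0$, and let $n\ge\max(19,1/\tau(q))$. Take a projection $e_{11}\le q$ of trace $1/n$ that commutes with $|B|$. We have $e_{11}\le p$ and $ve_{11}v^*\le1-p$, so there is a system of $n\times n$ matrix units $(e_{ij})$ in $\Mcal$ with $e_{21}=ve_{11}$. Let $\Nc=e_{11}\Mcal e_{11}$ and $R=\Ec_{\log}(\Nc)$. Then $G=\GL_n(R)$, and the entry
\[
A_{21}=e_{11}v^*Ae_{11}=|B|e_{11}
\]
is invertible in $\Nc$. Thus $A$ is admissible.

Let $g$ be as in Proposition~\ref{prop:gauss}. In particular, $A$ is similar to some $L\diag(g,1,\ldots,1)U$. By Lemma~\ref{lem:merge} with all $d_j=1$, the matrices $L$ and $U$ are commutators. Hence $\Det(\diag(g,1,\ldots,1))=\Det(A)=0$. By~\eqref{eq:morita}, the determinant of $g$ in $Q(\Nc)$ is zero. Since $n\ge19$, Proposition~\ref{prop:19}, applied in $\Nc$, writes $g=d_1\cdots d_n$ with each $d_j$ a flip. Proposition~\ref{prop:gauss} and Lemma~\ref{lem:merge} now give (ii).

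For (iii), apply (i) to the factor $M_n(\Mcal)$ and use~\eqref{eq:morita}. This identifies the abelianization of $\GL_n(\Ec_{\log})$ with $Q$. The identifications are compatible with the embeddings $A\mapsto A\oplus1$, because $\log|A\oplus1|=\log|A|\oplus0$. Pass to the direct limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:scalar}}

We begin with the obstruction. It arises because the word $(X^n,Y^n)$ has length $4n$ but equals $\zeta^{n^2}$.

\begin{lemma}\label{lem:nec}
Let $X,Y\in\Sc(\Mcal,\tau)$ be invertible, with $(X,Y)=\zeta1$. Then the function $f=\mu(\log|X|)+\mu(\log|Y|)$ satisfies
\[
\liminf_{t\to0^+}\;t\int_t^1f(s)\,ds\ge\frac1{64}\big|\log|\zeta|\big|.
\]
\end{lemma}
\begin{proof}
Interchanging $X$ and $Y$ if necessary, assume $|\zeta|\ge1$. Fix $n\ge1$ and let $r=1/(8n)$. Write $X=ue^T$ and $Y=ve^S$, where $T=\log|X|$ and $S=\log|Y|$. Put
\[
T_0=T\,1_{[0,\mu(r,T)]}(|T|),\qquad X_0=ue^{T_0},
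\]
and define $S_0$ and $Y_0$ likewise. Then $X_0$ and $Y_0$ are invertible in $\Mcal$, and
\begin{equation}\label{eq:T0}
\tau(|T_0|)+\tau(|S_0|)\le rf(r)+\int_r^1f(s)\,ds\le2\int_{r/2}^1f(s)\,ds.
\end{equation}

The rank of an operator, meaning the trace of its support projection, is subadditive and does not increase under multiplication. Each of $X^{\pm1}-X_0^{\pm1}$ and $Y^{\pm1}-Y_0^{\pm1}$ has rank at most $r$. Replacing one letter at a time, we see that $W=(X_0^n,Y_0^n)$ differs from $(X^n,Y^n)=\zeta^{n^2}1$ by an operator of rank at most $4nr=\frac12$. So $Wq=\zeta^{n^2}q$ for a projection $q$ of trace at least $\frac12$. Consequently $\mu(s,W)\ge|\zeta|^{n^2}$ for $s<\frac12$.

For invertible $A,B\in\Mcal$, the inequality of Weyl and Horn \cite[Theorem~4.2]{FKo86} gives
\[
\int_0^{1/2}\log\mu(s,AB)\,ds\le\int_0^{1/2}\log\mu(s,A)\,ds+\int_0^{1/2}\log\mu(s,B)\,ds.
\]
Apply it to the $4n$ letters of $W$. Since $\tau(\log_+|X_0|)+\tau(\log_+|X_0^{-1}|)=\tau(|T_0|)$, and likewise for $Y_0$, we obtain from~\eqref{eq:T0} that
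\[
\frac{n^2}2\log|\zeta|\le n\big(\tau(|T_0|)+\tau(|S_0|)\big)\le2n\int_{1/(16n)}^1f(s)\,ds.
\]
For small $t$, take $n=\lfloor1/(16t)\rfloor$.
\end{proof}

For the converse we construct a measurable vector field of constant divergence. Let $\Ints_2$ be the group of $2$-adic integers with Haar probability measure. For a function $g$ on $\Ints_2$, put $(\partial g)(x)=g(x)-g(x-1)$. Let $\partial_1$ and $\partial_2$ be the corresponding operators in the two variables on $\Ints_2^2$.

\begin{lemma}\label{lem:field}
If~\eqref{eq:star} holds, then there are real measurable functions $g_1,g_2$ on $\Ints_2^2$ with $g_1^*,g_2^*\in E$ and $\partial_1g_1+\partial_2g_2=1$ almost everywhere.
\end{lemma}
\begin{proof}
Take $f$ as in~\eqref{eq:star}, replace it by a large multiple of $1+f^*$, and put $f_j=f(2^{-j-1})$ for $j\ge0$. Then $(f_j)$ is positive and nondecreasing, and we may assume
\[
\sum_{j=0}^k2^{-j}f_j\ge2^{k+3}\qquad(k\ge0).
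\]
In particular, $f_j\to\infty$. Let $j_1=0$, and let $j_{m+1}$ be the least $j$ with $f_j\ge2f_{j_m}$. Put $a_m=2^{-j_m}f_{j_m}$. Since $\sum_{j_m\le j<j_{m+1}}2^{-j}f_j\le4a_m$, we have, for every $k\ge0$,
\begin{equation}\label{eq:am}
\sum_{m:\,j_m\le k}a_m\ge2^{k+1},\qquad\sum_{m:\,j_m\le k}2^{j_m}a_m\le2f_k.
\end{equation}

Partition $(0,\infty)$ into consecutive intervals $K_0,K_1,\ldots$ of lengths $2^i$, and also into consecutive intervals $J_1,J_2,\ldots$ of lengths $a_m$. Let $b_{im}$ be the length of $K_i\cap J_m$. Each row and each column of $(b_{im})$ has finitely many nonzero entries, and
\begin{equation}\label{eq:bim}
\sum_mb_{im}=2^i,\qquad\sum_ib_{im}=a_m,\qquad b_{im}=0\ \text{ if }j_m>i.
\end{equation}
The last assertion follows from $K_i\subseteq(0,2^{i+1})$ and the first inequality in~\eqref{eq:am}.

For $x\in\Ints_2$, let $\nu(x)$ be its valuation, $\eps_i(x)\in\{0,1\}$ its $i$th binary digit, and $r_j(x)=\sum_{i<j}2^i\eps_i(x)$ its residue modulo $2^j$. Let $\chi_j$ be the indicator function of $2^j\Ints_2$. Then $\partial r_j=1-2^j\chi_j$, and so $\partial\eps_i=\chi_i-2\chi_{i+1}$. In particular,
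\[
|\partial\eps_i|=\chi_i,\qquad\sum_{i\ge0}2^i\,\partial\eps_i(x)=1\quad(x\ne0).
\]
Define
\[
g_1(x,y)=\sum_{i,m}b_{im}\,\eps_i(x)\,2^{j_m}\chi_{j_m}(y),\qquad
g_2(x,y)=\sum_{i,m}b_{im}\,\partial\eps_i(x)\,r_{j_m}(y).
\]
When $x,y\ne0$, both sums have finitely many nonzero terms. Almost everywhere,
\[
\partial_1g_1+\partial_2g_2=\sum_{i,m}b_{im}\,\partial\eps_i(x)\big(2^{j_m}\chi_{j_m}(y)+\partial r_{j_m}(y)\big)=\sum_i2^i\,\partial\eps_i(x)=1.
\]
By~\eqref{eq:am} and~\eqref{eq:bim},
\begin{align*}
|g_1(x,y)|&\le\sum_{m:\,j_m\le\nu(y)}2^{j_m}a_m\le2f_{\nu(y)},\\
|g_2(x,y)|&\le\sum_{i\le\nu(x)}\;\sum_{m:\,j_m\le i}2^{j_m}b_{im}\le\sum_{m:\,j_m\le\nu(x)}2^{j_m}a_m\le2f_{\nu(x)}.
\end{align*}
The set $\{\nu=j\}$ has measure $2^{-j-1}$, so the decreasing rearrangement of $x\mapsto f_{\nu(x)}$ is at most $f(\,\cdot\,/2)$. Hence $g_1^*,g_2^*\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
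We have $(\Psi1)(t)=\frac1t-2$ for $t<\frac12$. So the assertion about $\Det_E(\zeta1)$ follows from Theorem~\ref{thm:known}(a). If $|\zeta|\ne1$ and $\zeta1$ is a commutator in $G_E$, then~\eqref{eq:star} holds by Lemma~\ref{lem:nec}.

Conversely, assume~\eqref{eq:star}, and take $g_1,g_2$ from Lemma~\ref{lem:field}. The crossed product $L_\infty(\Ints_2^2)\rtimes\Ints^2$ by translations is the tensor square of the factor of the dyadic odometer. It is therefore the hyperfinite II$_1$-factor, and we may regard it as a unital subfactor of $\Mcal$. It contains commuting unitaries $U_1,U_2$ with $U_kgU_k^*=g-\partial_kg$. Write $\zeta=e^z$ and put
\[
X=e^{zg_2}U_1,\qquad Y=e^{-zg_1}U_2.
\]
Both belong to $G_E$, and
\[
XY=e^{z(g_2-g_1+\partial_1g_1)}U_1U_2,\qquad YX=e^{z(g_2-g_1-\partial_2g_2)}U_1U_2.
\]
Thus $XY=\zeta YX$.

If $|\zeta|=1$, carry out this construction with the space of all measurable functions in place of $E$. Then $z$ is imaginary, so $X$ and $Y$ are unitaries, and they belong to $G_E$ for every $E$.
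\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Let $s$ be a nonscalar self-adjoint unitary. If $\Det_E(\zeta1)=0$, then $\zeta1=s\cdot(\zeta s)$ is a product of two commutators, by Theorem~\ref{thm:main}(ii). The first assertion now follows from Theorems~\ref{thm:main} and~\ref{thm:scalar}.

For (a), take $E=L_\infty$. Then $\Ec_{\log}=\Mcal$ and $1/t\notin E$. By Theorem~\ref{thm:known}(a), a self-adjoint $T\in\Mcal$ lies in $[\Mcal,\Mcal]$ exactly when $\tau(T)=0$.

For (b), let $E$ consist of all measurable functions. Then $Q_E=0$ by Theorem~\ref{thm:known}(a), and~\eqref{eq:star} holds with $f(t)=t^{-2}$.

For (c), note that $1/t\in L_p$ exactly when $p<1$. If $p<\frac12$, then $t^{-2}\in L_p$. If $p\ge\frac12$, every $f\in L_p$ satisfies $f^*(t)=o(t^{-2})$ as $t\to0$, so~\eqref{eq:star} fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:all} and some examples}

For a Calkin function space $F$, we write $\Fc$ for the associated bimodule.

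\begin{lemma}\label{lem:support}
Let $m:\Ec_{\log}\to\Gamma\cup\{0\}$ be multiplicative and nonconstant. There is a unique Calkin function space $F\supseteq E$ such that $\{A\mid m(A)\ne0\}=\Ec_{\log}\cap G_F$.
\end{lemma}
\begin{proof}
Since $m$ is nonconstant, $m(0)=0$ and $m(1)=1$. Thus $m$ does not vanish on $G_E$, and it is invariant under unitary conjugation. If $p\ne1$ is a projection, then some finite product of unitary conjugates of $p$ is zero, so $m(p)=0$. Consequently $m$ vanishes on operators with nonzero kernel.

For positive $T\in\Sc(\Mcal,\tau)$, whether $m(e^{-T})$ vanishes depends only on $\mu(T)$. Indeed, replacing $T$ by its integer part multiplies $e^{-T}$ by an invertible element of $\Mcal$, and the integer part is determined up to unitary conjugacy by $\mu(T)$. Fix a normal trace-preserving embedding $\pi:L_\infty(0,1)\to\Mcal$, extended to measurable functions, and put
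\[
F=\{f\mid m(e^{-\pi(|f|)})\ne0\}.
\]
Membership in $F$ depends only on $f^*$. For $f,g\ge0$, multiplicativity shows that $f+g\in F$ if and only if $f,g\in F$. Hence $F$ is a Calkin function space, and it contains $E$.

An injective $A\in\Ec_{\log}$ equals $ue^{T_+}e^{-T_-}$, where $T=\log|A|$ and $ue^{T_+}\in G_E$. So $m(A)\ne0$ if and only if $T_-\in\Fc$, that is, if and only if $A\in G_F$. Uniqueness follows by considering the operators $e^{-\pi(|f|)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
One-sided inverses are two-sided, so a product of two elements of $\Fc_{\log}$ lies in $G_F$ exactly when both factors do. With Lemma~\ref{lem:hom}, this shows that $m_{F,\theta}$ is multiplicative. It is clearly nonconstant.

Conversely, let $m$ be multiplicative and nonconstant, and take $F$ from Lemma~\ref{lem:support}. Put $\Sigma=\Mcal\cap G_F$. Every $X=ue^T\in G_F$ is a fraction $AB^{-1}$ with $A,B\in\Sigma$: take $A=ue^{-T_-}$ and $B=e^{-T_+}$. Define
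\[
\tilde m(AB^{-1})=m(A)m(B)^{-1}\qquad(A,B\in\Sigma).
\]
To see that this is well defined, suppose $AB^{-1}=A_1B_1^{-1}$, and write $B^{-1}B_1=CD^{-1}$ with $C,D\in\Sigma$. Then $B_1D=BC$ and $A_1D=AC$, so the two values agree.

Given two arbitrary fractions $AB^{-1}$ and $A_1B_1^{-1}$, write $B^{-1}A_1=CD^{-1}$ with $C,D\in\Sigma$. Their product is $(AC)(B_1D)^{-1}$, and $m(C)m(D)^{-1}=m(A_1)m(B)^{-1}$. Hence $\tilde m:G_F\to\Gamma$ is a homomorphism. It agrees with $m$ on $\Ec_{\log}\cap G_F$, as we see by applying $m$ to $XB=A$.

By Theorem~\ref{thm:main}(i) for $F$, we have $\tilde m=\theta\circ\Det_F$ for a homomorphism $\theta:Q_F\to\Gamma$. Thus $m=m_{F,\theta}$. The space $F$ is unique by Lemma~\ref{lem:support}, and $\theta$ is unique because $\Det_F(\Sigma)$ generates $Q_F$.
\end{proof}

\begin{remark}
Suppose $\Gamma=(0,\infty)$ and $m_{F,\theta}$ is order-preserving. Then $\log\theta$ is additive and is nonnegative on the classes of positive operators. It is therefore real-linear, and it comes from a positive trace $\psi$ on $\Fc$. So every nonconstant order-preserving multiplicative map $\Ec_{\log}\to[0,\infty)$ is the restriction of some $\tdet_\psi$ from a bimodule containing $\Ec$. The examples in \cite[Proposition~3.2]{DSZ} are thus the only such maps not of the form $\tdet_\varphi$.
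\end{remark}

\begin{example}
Let $E=L_p$ and $T\in\Ec_h$. If $1<p\le\infty$, then for $t<\frac12$,
\[
\Big|\Psi\lambda(T)(t)-\frac{\tau(T)}t\Big|\le\frac2t\int_0^t\mu(s,T)\,ds.
\]
The right-hand side is in $L_p$ by Hardy's inequality, while $1/t$ is not. Hence $K_1(\Ec_{\log})\cong\Reals$ via $\log\Delta_\tau$, and the commutators in $G_E$ are exactly the elements with $\Delta_\tau(A)=1$.

If $0<p<1$, put $\mu(s,T)=0$ for $s\ge1$. By~\eqref{eq:lambdamu}, $|\Psi\lambda(T)(t)|\le2\sum_{j\ge0}2^j\mu(2^jt,T)$. This function is in $L_p$, because $\sum_j2^{j(p-1)}<\infty$. Hence $K_1(\Ec_{\log})=0$. For $p<\frac12$, every element of $G_E$ is a commutator. For $\frac12\le p<1$, the only elements that are not commutators are the scalars of modulus different from $1$.
\end{example}

\begin{example}\label{ex:L1}
Let $E=L_1$, so that $\Ec_{\log}$ is the algebra of Haagerup and Schultz. Take $T\ge0$ with $\mu(t,T)=t^{-1}(2-\log t)^{-2}$, so that $\tau(T)=\frac12$. Put $A=e^{T-1/2}$. Then $\Delta_\tau(A)=1$. Positive traces on $\Ec$ are $L_1$-continuous, hence are multiples of $\tau$. So $\tdet_\varphi(A)=1$ for every positive trace $\varphi$. However, as $t\to0$,
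\[
\Psi\lambda(T-\tfrac12)(t)=-\frac1{t(2-\log t)}+O(1),
\]
which is not integrable. Thus $\Det_E(A)\ne0$, and $A$ is not a product of commutators in $G_E$.
\end{example}

\begin{example}
Condition~\eqref{eq:star} is strictly weaker than $t^{-2}\in E$. Let $t_j=2^{-2^j}$ for $j\ge0$. Let $f=t_j^{-3}$ on $(t_{j+1},t_j]$, and $f=1$ on $(\frac12,1)$. Let $E$ consist of the functions $g$ for which there is $C\ge1$ with $g^*(t)\le Cf(t/C)$ for all $t$. Considering $t\in(t_{j+1},t_j/2]$ and $t\in(t_j/2,t_j]$ separately, we find $\int_t^1f(s)\,ds\ge1/(4t)$ for all small $t$. So~\eqref{eq:star} holds. On the other hand, for any $C$, the inequality $t^{-2}\le Cf(t/C)$ fails at $t=2Ct_{j+1}$ when $j$ is large.
\end{example}

\end{document}
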